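\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Control of uniform states and oscillations at all wavenumbers\\ in the Gray-Scott model and other reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when local time-delayed feedback, with one delay and a constant gain matrix, can stabilize a uniform steady state of a reaction-diffusion system against perturbations of every wavenumber $q$. For any number of species, with Jacobian $J$ and symmetric positive definite diffusion matrix $D$, this is possible if and only if $\det(q^2D-J)>0$ for all $q$. The gain is constructed explicitly, and any decay rate can be achieved. In the Gray-Scott model, single-species control succeeds in the whole admissible region. Diagonal control, previously reported to be ineffective, fails below an explicit delay but succeeds for suitable longer delays. We also find where along the Hopf curve the small uniform oscillations of the model can be stabilized non-invasively. They can be stabilized even where both their amplitude and their phase are unstable, which disproves the suggestion that local delayed feedback cannot stabilize uniform oscillations.
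\end{abstract}

{\bf A feedback that compares each point of a medium with its own past needs no knowledge of the state it is meant to stabilize. However, it acts with the same gain on perturbations of every wavelength, and a gain that damps some of them may amplify others. We show that for uniform steady states this conflict can always be resolved, unless a perturbation of some wavelength is stationary. For small uniform oscillations of the Gray-Scott model, one further inequality decides the outcome.}

\section{Introduction}

Spatio-temporal chaos in a reacting medium often develops around an unstable uniform state, which is then a natural target for control. Time-delayed feedback control (TDFC) \cite{Pyr} is well suited to this task, because the control force vanishes on steady states and on oscillations whose period equals the delay.

For ordinary differential equations, the main restriction on TDFC is the odd-number limitation \cite{Just,Nak,dWS}: a steady state with $\det(-J)\le0$ cannot be stabilized. Kokame {\it et al.} \cite{Kok} obtained the converse by using a short delay to approximate derivative feedback, and H\"ovel and Sch\"oll \cite{HS} described the control domains of a focus under scalar gain. Fiedler {\it et al.} \cite{Fie} showed that a gain with a suitable phase stabilizes the periodic orbit born in a subcritical Hopf bifurcation; see also \cite{BPS}.

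In an extended medium, one gain has to work for a continuum of wavenumbers, and these results do not provide such a gain. Positive results are available for particular systems, including travelling waves of the complex Ginzburg-Landau equation (CGLE) \cite{BS,MS} and steady states of dc bus networks of arbitrary topology \cite{KSH}. Steady states of the Gray-Scott model have recently been stabilized by finite-dimensional state feedback \cite{PB}, which is built from the target state and its eigenfunctions. For uniform oscillations, local TDFC is known to fail in the Benjamin-Feir unstable supercritical CGLE \cite{MS}; related limitations appear in \cite{HaS,BM}.

Kyrychko, Blyuss, Hogan and Sch\"oll \cite{KBHS} compared several local TDFC schemes in the Gray-Scott model. At one chaotic parameter set, they obtained the boundary for single-species stabilization of the non-trivial steady state from the mode $q=0$. Their simulations suggested two further conclusions: that diagonal control has no qualitative effect for any gain and delay, and that local TDFC cannot stabilize uniform oscillations.

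In this paper we solve the steady-state problem for any number of species. The odd-number limitation, applied at each wavenumber, turns out to be the only obstruction (Theorem~\ref{T1}). To our knowledge, this sufficiency result is new. We also show that both negative conclusions of \cite{KBHS} have exceptions, and give a criterion for the control of small uniform oscillations which is sharp apart from borderline cases (Theorem~\ref{T2}). All results are analytical, and the decimals quoted are values of closed formulas.

Section 2 collects the facts about the Gray-Scott model that we need. Section 3 treats steady states under single-species, diagonal and non-diagonal control. Section 4 treats uniform oscillations, and Section 5 discusses the scope of the results.

\section{Gray-Scott system}

The model \cite{GS} is
\begin{equation}\label{GS}
u_t=-uv^2+a(1-u)+D_u\nabla^2u,\qquad v_t=uv^2-(a+b)v+D_v\nabla^2v,
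\end{equation}
with positive parameters. We write $c=a+b$, $\sigma=D_u/D_v$ and $D=\diag(D_u,D_v)$. Besides $E_0=(1,0)$, for $a>4c^2$ there are two steady states $E_j=(c/v_j,v_j)$, where $v_1>v_2$ solve
\begin{equation}\label{vq}
av=c(v^2+a).
\end{equation}
Since $v_1v_2=a$, we have $v_1^2>a>v_2^2$. At either state
\[
J=\begin{pmatrix}-a-v^2&-2c\\ v^2&c\end{pmatrix},\qquad \tr J=b-v^2,
\]
and, with $s=q^2$,
\begin{equation}\label{delta}
\delta(s):=\det(sD-J)=D_uD_vs^2-D_v(\sigma c-a-v^2)s+c(v^2-a).
\end{equation}
Thus $\delta(0)<0$ at $E_2$. At $E_1$, the function $\delta$ is positive on $[0,\infty)$ exactly when
\begin{equation}\label{Tur}
\sigma c-a-v_1^2<2\sqrt{\sigma c\,(v_1^2-a)}.
\end{equation}
Equality in (\ref{Tur}) is the Turing boundary \cite{Maz}. The chaotic parameter set of \cite{KBHS} is
\begin{equation}\label{ref}
a=0.028,\qquad b=0.053,\qquad \sigma=2.
\end{equation}
Here $v_1^2\approx0.046709$, so that $\tr J>0$ and (\ref{Tur}) holds.

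The Hopf curve of $E_1$ is given by $v_1^2=b$. Putting $\alpha=a/c$ in (\ref{vq}) gives its parametrization
\begin{equation}\label{Hopf}
a=a_H=\alpha^3(1-\alpha),\qquad b=\alpha^2(1-\alpha)^2,\qquad 0<\alpha<\tfrac12 .
\end{equation}
The Hopf frequency is $\omega=\sqrt{b^2-a_H^2}=c\beta$, where $\beta=\sqrt{1-2\alpha}$. Differentiating (\ref{vq}) at fixed $b$ gives $\partial v_1/\partial a=v_1/a>0$ on this curve, so the eigenvalues cross the imaginary axis transversally as $a$ varies. On the Hopf curve, condition (\ref{Tur}) reads
\begin{equation}\label{TurH}
\sigma-1<2\beta\sqrt\sigma .
\end{equation}

\section{Control of uniform steady states}

Consider a system of $n$ species under local TDFC,
\begin{equation}\label{RD}
w_t=F(w)+D\nabla^2w+G\,[w(t-\tau)-w(t)],
\end{equation}
where $F$ is smooth, $D$ is symmetric positive definite, and $G$ is a real constant matrix. In the notation of \cite{KBHS}, $G=KA$. A uniform steady state with Jacobian $J$ has the characteristic equation
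\begin{equation}\label{char}
\det\left[\lambda I+sD-J+(1-e^{-\lambda\tau})G\right]=0,\qquad s=q^2\ge0 .
\end{equation}
We call the state \emph{stable} if all roots have $\Re\lambda<0$ for every $s\ge0$. On a bounded domain with Neumann or periodic boundary conditions, $s$ runs through the eigenvalues of $-\nabla^2$. By the principle of linearized stability \cite{Wu}, a stable state is therefore locally exponentially stable on every such domain.

\begin{theorem}\label{T1}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\delta(s)=\det(sD-J)>0$ for all $s\ge0$.
\item[(ii)] The steady state is stable for some $G$ and some $\tau>0$.
\item[(iii)] For every $\gamma>0$ there is a real matrix $M$ such that, for all sufficiently small $\tau>0$ and $G=(M-I)/\tau$, all roots of (\ref{char}) satisfy $\Re\lambda<-\gamma$ for all $s\ge0$.
\end{enumerate}
\end{theorem}

Clearly (iii) implies (ii). That (ii) implies (i) is the odd-number argument. The left side of (\ref{char}) is real for real $\lambda$, equals $\delta(s)$ at $\lambda=0$, and tends to $+\infty$ as $\lambda\to+\infty$. Hence it has a root $\lambda\ge0$ whenever $\delta(s)\le0$.

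We prove that (i) implies (iii) at the end of this section, after treating the simpler schemes. As in \cite{Kok}, a short delay effectively replaces $w_t$ by $Mw_t$. The next lemma justifies this uniformly in the wavenumber. Norms are Euclidean.

\begin{lemma}\label{L1}
Let $\|M-I\|<1$ and $\gamma\ge0$. Suppose that
\begin{equation}\label{pencil}
\det(\lambda M+sD-J)\ne0\qquad\text{for }\Re\lambda\ge-\gamma,\ s\ge0 .
\end{equation}
Then, for $G=(M-I)/\tau$ and all sufficiently small $\tau$, equation (\ref{char}) has no roots with $\Re\lambda\ge-\gamma$, $s\ge0$.
\end{lemma}

\begin{proof}
Let $\varphi(z)=\int_0^1e^{-z\theta}d\theta=(1-e^{-z})/z$. For a root with $\Re\lambda\ge-\gamma$ we have $|\varphi(\lambda\tau)|\le e^{\gamma\tau}$, and there is a unit vector $y$ with
\begin{equation}\label{vec}
(\lambda I+sD)y=Jy-\lambda\varphi(\lambda\tau)(M-I)y .
\end{equation}
Since $D$ is symmetric with eigenvalues $D_j>0$, the norm of the left side is at least
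\[
\min_j|\lambda+sD_j|\ge|\lambda+\gamma|-\gamma\ge|\lambda|-2\gamma .
\]
Therefore $|\lambda|\,(1-e^{\gamma\tau}\|M-I\|)\le\|J\|+2\gamma$. For small $\tau$ this bounds $\lambda$ independently of $\tau$ and $s$, and (\ref{vec}) then bounds $s$. If such roots existed along a sequence $\tau\to0$, a subsequence of $(\lambda,s,y)$ would converge. As $\varphi(\lambda\tau)\to1$, the limit would contradict (\ref{pencil}).
\end{proof}

We begin with control of the species $u$ alone, called activator control in \cite{KBHS}.

\begin{proposition}\label{P1}
In the Gray-Scott model, no $G$ and $\tau$ stabilize $E_2$, and none stabilize $E_1$ if (\ref{Tur}) fails. If (\ref{Tur}) holds, fix $\kappa$ in the non-empty interval
\[
-1<\kappa<\min\{0,(v_1^2-b)/c\}.
\]
Then $G=\diag(K,0)$ with $K=\kappa/\tau$ stabilizes $E_1$ for all sufficiently small $\tau$.
\end{proposition}

\begin{proof}
The negative statements follow from the necessity of (i). For $M=\diag(1+\kappa,1)$ we have $\|M-I\|<1$ and
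\[
\det(\lambda M+sD-J)=(1+\kappa)\lambda^2+\left[v_1^2-b-\kappa c+s\bigl(D_u+(1+\kappa)D_v\bigr)\right]\lambda+\delta(s).
\]
All three coefficients are positive for $s\ge0$, so Lemma~\ref{L1} applies with $\gamma=0$.
\end{proof}

For the parameters (\ref{ref}), the interval is approximately $-1<K\tau<-0.078$. The same argument, restricted to $s=0$, stabilizes the uniform mode on both sides of the Turing boundary. Stability of that mode alone is therefore not a sufficient test in general.

Next we consider diagonal control, $G=KI$. Equation (\ref{char}) then splits into
\begin{equation}\label{scal}
\lambda-\mu+K(1-e^{-\lambda\tau})=0,
\end{equation}
where $\mu$ runs through the eigenvalues of $J-sD$. This is the equation studied in \cite{HS} for a single focus, and here it must be stable for all these $\mu$ at once.

\begin{proposition}\label{P2}
(a) Suppose $J$ has an eigenvalue $\rho_0+i\omega_0$ with $\rho_0,\omega_0>0$. Diagonal control fails for every real $K$ if
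\[
\tau<\tau_*=\frac{8\rho_0}{\omega_0^2+16\rho_0^2/\pi^2}.
\]
(b) Let $0<K<\omega_-\le\omega_+$. Suppose that, for all $s\ge0$, every eigenvalue $\mu$ of $J-sD$ with $\Re\mu\ge0$ satisfies $\Re\mu<K$ and $\omega_-\le|\Im\mu|\le\omega_+$. Then the steady state is stable if
\[
\frac{\pi}{2(\omega_--K)}\le\tau\le\frac{3\pi}{2(\omega_++K)} .
\]
\end{proposition}

\begin{proof}
(a) Take $\mu=\rho_0+i\omega_0$. The inequality $\tau<\tau_*$ implies $\omega_0\tau<\pi$ and $2\rho_0\tau<\pi^2$. At $K=0$, equation (\ref{scal}) has exactly one root in the half-strip $\Re\lambda>0$, $|\Im\lambda|<\pi/\tau$. Roots with $\Re\lambda\ge0$ are bounded for bounded $K$, so it suffices to show that no root ever lies on the boundary of the half-strip.

On the horizontal sides $e^{-\lambda\tau}$ is real, so a root would require $\omega_0=\pi/\tau$. A root $\lambda=i\theta/\tau$ with $|\theta|<\pi$ would require
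\[
\rho_0=K(1-\cos\theta),\qquad \omega_0\tau=\theta+K\tau\sin\theta=\theta+\rho_0\tau\cot(\theta/2),
\]
and hence $\theta>0$. The function $(1-x\cot x)/x^2=2\sum_{k\ge1}(k^2\pi^2-x^2)^{-1}$ increases on $(0,\pi/2]$ to the value $4/\pi^2$. This gives $\cot(\theta/2)\ge2/\theta-2\theta/\pi^2$, so that
\[
\omega_0\tau\ge\Bigl(1-\frac{2\rho_0\tau}{\pi^2}\Bigr)\theta+\frac{2\rho_0\tau}{\theta}\ge2\sqrt{2\rho_0\tau\Bigl(1-\frac{2\rho_0\tau}{\pi^2}\Bigr)} .
\]
Squaring yields $\tau\ge\tau_*$, a contradiction.

(b) If a root has $\Re\lambda\ge0$, then (\ref{scal}) gives $\Re\mu\ge0$ and $|\Im\lambda-\Im\mu|\le K$. Hence $\tau|\Im\lambda|\in[\pi/2,3\pi/2]$ and $\Re e^{-\lambda\tau}\le0$. Now (\ref{scal}) gives $\Re\mu\ge K$, a contradiction.
\end{proof}

For the parameters (\ref{ref}), put $x=D_vs$. Then $\tr(J-sD)=b-v_1^2-3x$ and $\delta>0$, so eigenvalues with $\Re\mu\ge0$ occur only for $x\le(b-v_1^2)/3\approx0.002097$. In this range
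\[
\Re\mu\le\rho_0\approx0.003145,\qquad (\Im\mu)^2=2cv_1^2-\tfrac14(a+c+v_1^2+x)^2,
\]
which gives $0.0366\le|\Im\mu|\le0.0389$ and $\omega_0\approx0.03880$. Consequently, \emph{diagonal control cannot stabilize $E_1$ for $\tau\le16.5$, but it does so for $K=0.005$ and $50\le\tau\le107$.} The delays quoted in \cite{KBHS} are all below $1$, well inside the range where the scheme must fail.

Finally, we construct a non-diagonal gain for an arbitrary number of species. The matrix $M$ has to satisfy (\ref{pencil}) for all $s$, and it must also lie within distance $1$ of the identity. We meet the first requirement with a matrix whose symmetric part is positive definite, and the second by scaling.

\begin{proof}[Proof that (i) implies (iii) in Theorem~\ref{T1}]
By (i), the matrix $-D^{-1/2}JD^{-1/2}$ has no eigenvalue in $(-\infty,0]$. Write its real Schur form as $ORO^{T}$, with $O$ orthogonal and $R$ block upper triangular. Each diagonal block $R_j$ is either a positive number or a $2\times2$ matrix with non-real eigenvalues. With $S=D^{-1/2}O$ we have
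\[
S^T(sD-J)S=sI+R .
\]
For a scalar block put $N_j=1$. A $2\times2$ block is not symmetric, so its off-diagonal entries $r_{12}$, $r_{21}$ differ. For such a block put
\[
N_j=I+\frac{1+|\tr R_j|}{(r_{12}-r_{21})^2}\,(R_j^T-R_j).
\]
Since $\tr[(R_j^T-R_j)R_j]=(r_{12}-r_{21})^2$, we obtain
\[
\tr N_j=2,\qquad \det N_j\ge1,\qquad \tr(N_jR_j)\ge1 .
\]
Let $N=\diag(N_j)$ and $M_0=S^{-T}N^{-1}S^{-1}$. Then
\[
S^T(\lambda M_0+sD-J)S=N^{-1}\left[\lambda I+N(sI+R)\right].
\]
The matrix in brackets is block triangular. Its determinant is a product of factors $\lambda+s+R_j$ from the scalar blocks and
\[
\lambda^2+\left[2s+\tr(N_jR_j)\right]\lambda+\det N_j\,\det(sI+R_j)
\]
from the others. All coefficients are positive for $s\ge0$, so all roots have $\Re\lambda<0$. As $s\to\infty$, the ratios $\lambda/s$ tend to the eigenvalues of $-N$, whose real parts equal $-1$. By continuity there is therefore a $\gamma_0>0$ such that $\Re\lambda\le-\gamma_0$ for all roots and all $s\ge0$.

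The matrix $N-I$ is skew-symmetric. For real $y\ne0$ and $y'=N^{-1}S^{-1}y$, this gives
\[
y^TM_0y=(Ny')^Ty'=\|y'\|^2>0 .
\]
From $\|(I-\eta M_0)y\|^2=\|y\|^2-2\eta\,y^TM_0y+\eta^2\|M_0y\|^2$ we conclude that $\|\eta M_0-I\|<1$ for all small $\eta>0$. Choose such an $\eta$ with $\eta<\gamma_0/\gamma$, and set $M=\eta M_0$. This divides all the roots above by $\eta$, so (\ref{pencil}) holds. Lemma~\ref{L1} completes the proof.
\end{proof}

The theorem places no restriction on the number of unstable eigenvalues or on the wavenumbers at which they occur. In particular, it covers wave instabilities, which require $n\ge3$.

\section{Control of uniform oscillations}

Fix a point (\ref{Hopf}) of the Hopf curve, keep $b$ fixed and vary $a$. In this section $J$ is the Jacobian at the Hopf point and $T=2\pi/\omega$. The Hopf theorem \cite{Kuz} provides uniform oscillations $w_\varepsilon(t)$ of small amplitude $\varepsilon>0$, at $a=a_H+O(\varepsilon^2)$ and with period $T_\varepsilon=T+O(\varepsilon^2)$. For $\tau=jT_\varepsilon$, $j=1,2,\dots$, they also solve (\ref{RD}), and the control force vanishes on them.

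Let $J_\varepsilon(t)$ be the Jacobian along $w_\varepsilon$. Let $\Phi(h,s,\varepsilon)$ be the monodromy matrix, over one period, of
\[
\dot y=\left[J_\varepsilon(t)-sD-hG\right]y .
\]
A Floquet solution with $y(t+T_\varepsilon)=zy(t)$ has $y(t-\tau)=z^{-j}y(t)$. The non-zero Floquet multipliers at wavenumber $\sqrt s$ are therefore the zeros of
\[
\chi(z,s,\varepsilon)=\det\left[zI-\Phi(1-z^{-j},s,\varepsilon)\right],
\]
as is standard for delays that are multiples of the period \cite{Just,HVL}. We call $w_\varepsilon$ \emph{stable} if all zeros have $|z|<1$ for all $s\ge0$, apart from a simple zero $z=1$ at $s=0$. We call it \emph{unstable} if some zero has $|z|>1$. Define
\[
P=5-4\alpha+8\alpha^2,\qquad \Lambda=(\sigma-1)P-3(\sigma+1)(1-2\alpha)(4\alpha-1).
\]

\begin{theorem}\label{T2}
For the Gray-Scott model, the following hold for all sufficiently small $\varepsilon$.
\begin{enumerate}
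\item[(a)] If $\sigma-1>2\beta\sqrt\sigma$ or $\Lambda<0$, then $w_\varepsilon$ is unstable for every $G$ and every $j$.
\item[(b)] If $\sigma-1<2\beta\sqrt\sigma$ and $\Lambda>0$, then $w_\varepsilon$ is stable without control when $\alpha<1/4$. When $\alpha\ge1/4$, it is stable for
\begin{equation}\label{gain}
\tau=T_\varepsilon,\qquad G=\begin{pmatrix}0&K\\0&0\end{pmatrix},\qquad K=-\frac{\omega^2}{4\pi b}.
\end{equation}
\end{enumerate}
\end{theorem}

The scheme (\ref{gain}) is the $uv$-control of \cite{KBHS}. It works by rotating the phase of the nonlinear term, the mechanism found in \cite{Fie}. The new task is to keep every spatial mode stable while doing so.

We first derive a criterion valid for any two-species system at a transversal Hopf bifurcation. Choose $e$ with $Je=i\omega e$, and write real vectors as $\zeta e+\bar\zeta\bar e$. For a real matrix $B$, the average $\hat B=T^{-1}\int_0^Te^{-Jt}Be^{Jt}dt$ acts on $\zeta$ as multiplication by
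\[
\langle B\rangle=\tfrac12\left[\tr B-(i/\omega)\tr(JB)\right].
\]
This follows because the spectral projection onto $e$ is $(J+i\omega I)/(2i\omega)$. Put $d=\langle D\rangle$ and $m=1+T\langle G\rangle$. A near-identity change of variables brings the kinetics to the normal form \cite{Kuz}
\[
\dot\zeta=\nu(a)\zeta+\ell(a)\zeta|\zeta|^2+O(|\zeta|^4),\qquad \nu(a_H)=i\omega .
\]
We write $\ell=\ell(a_H)$ and normalize $w_\varepsilon$ by $\zeta(0)=\varepsilon$.

\begin{lemma}\label{L2}
(a) If $\delta(s)<0$ for some $s>0$, or if $\Re(\ell\bar d)>0$, then for small $\varepsilon$ the oscillation is unstable for every $G$ and $j$.

(b) Let $j=1$. Suppose that
\begin{equation}\label{signs}
\Re(\ell\bar d)<0,\qquad \Re(\ell\bar m)<0,\qquad \Re(d\bar m)>0 .
\end{equation}
Suppose also that the only solutions of (\ref{char}) with $\tau=T$, $\Re\lambda\ge0$ and $s\ge0$ are $\lambda=\pm i\omega$, $s=0$. Then the oscillation is stable for small $\varepsilon$.
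\end{lemma}

\begin{proof}
In the rotating variable $Z=e^{-2\pi it/T_\varepsilon}\zeta$, the orbit is $Z=\varepsilon+O(\varepsilon^3)$. Its periodicity gives $\nu-2\pi i/T_\varepsilon=-\ell\varepsilon^2+O(\varepsilon^3)$. The variational equation is therefore $\dot y=[\varepsilon^2C+O(\varepsilon^3)]y$, where $C$ is the real-linear map $\zeta\mapsto\ell(\zeta+\bar\zeta)$. Undoing the normal form transformation conjugates the monodromy matrix by $I+O(\varepsilon)$, so that
\[
\Phi(0,0,\varepsilon)=I+T\varepsilon^2C+O(\varepsilon^3).
\]
The derivatives $\partial_s\Phi$ and $\partial_h\Phi$ are continuous, and at the origin they equal $-T\hat D$ and $-T\hat G$. With $r=s+\varepsilon^2$, it follows that near the origin
\begin{equation}\label{exp}
\Phi=I+T(\varepsilon^2C-s\hat D-h\hat G)+o(r+|h|),\qquad \partial_s\Phi=-T\hat D+o(1).
\end{equation}
A map $\zeta\mapsto p_1\zeta+p_2\bar\zeta$ has trace $2\Re p_1$ and determinant $|p_1|^2-|p_2|^2$. Hence
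\[
\det(s\hat D-\varepsilon^2C)=s^2|d|^2-2s\varepsilon^2\Re(\ell\bar d).
\]
By (\ref{exp}), the $s$-derivative of $\chi(1,s,\varepsilon)=\det[I-\Phi(0,s,\varepsilon)]$ equals $T^2$ times the $s$-derivative of this expression, up to $o(r)$. Moreover $\chi(1,0,\varepsilon)=0$, because $\dot w_\varepsilon$ is a periodic solution of the variational equation. Integration in $s$ gives
\begin{equation}\label{key}
\chi(1,s,\varepsilon)=T^2s\left[s|d|^2-2\varepsilon^2\Re(\ell\bar d)+o(r)\right].
\end{equation}

(a) The value $\chi(1,s,\varepsilon)$ does not depend on $G$ or $j$, and $\chi\to+\infty$ as $z\to+\infty$. It thus suffices to find $s$ with $\chi(1,s,\varepsilon)<0$. If $\delta(s)<0$, then $J-sD$ has real eigenvalues of opposite signs. So $\chi(1,s,0)<0$, and this persists for small $\varepsilon$. If $\Re(\ell\bar d)>0$, use (\ref{key}) with $s=\varepsilon^2\Re(\ell\bar d)/|d|^2$.

(b) For $|z|\ge1$ we have $|h|=|1-1/z|\le2$. The energy estimate for $y$ then gives $\|\Phi\|\le C_1e^{-C_2s}$, with positive constants independent of small $\varepsilon$. Zeros with $|z|\ge1$ are therefore confined to a fixed compact set of pairs $(z,s)$.

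At $\varepsilon=0$, such a zero has the form $z=e^{\lambda T}$, where $\lambda$ is an eigenvalue of $J-sD-hG$. This $\lambda$ solves (\ref{char}) and has $\Re\lambda\ge0$, so $(z,s)=(1,0)$ by hypothesis. It remains to examine a small neighbourhood of this point.

By (\ref{exp}), $\chi(1+\xi,0,0)=|m|^2\xi^2+O(\xi^3)$, and $m\ne0$ by (\ref{signs}). For small $r$ there are thus exactly two zeros $1+\xi_1$, $1+\xi_2$ near $1$, which are either real or complex conjugate. Also,
\[
\chi(1,s,\varepsilon)=U\xi_1\xi_2,\qquad\text{where } U\to|m|^2\text{ as } r\to0 .
\]
Uniformly for bounded complex $p$, expansion (\ref{exp}) gives
\[
r^{-2}\chi(1+rp,s,\varepsilon)=\det\left[p(I+T\hat G)+\frac Tr\,(s\hat D-\varepsilon^2C)\right]+o(1).
\]
Apply Hurwitz's theorem along any sequence $r\to0$ on which $s/r$ converges. This shows that $\xi_1,\xi_2=O(r)$ and
\[
\xi_1+\xi_2=2T\left[\varepsilon^2\Re(\ell/m)-s\Re(d/m)\right]+o(r).
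\]
By (\ref{signs}), this sum is at most $-C_3r$ for some $C_3>0$. If the zeros are not real, then $|1+\xi_1|^2=1+\xi_1+\xi_2+\xi_1\xi_2<1$. If they are real and $s>0$, then (\ref{key}) gives $\xi_1\xi_2>0$, so both are small and negative. For $s=0$, one of them vanishes and the other is small and negative.
\end{proof}

We now compute $\ell$ for the Gray-Scott model. Put $u=u_1(1+X)$ and $v=v_1(1+Y)$, and measure time in units of $1/c$; this changes $\ell$ only by a positive factor. At the Hopf point the kinetics become
\[
\frac{d}{dt}\binom XY=J_0\binom XY+(Y^2+2XY+XY^2)f,\qquad
J_0=\begin{pmatrix}-1&2\alpha-2\\1&1\end{pmatrix},\quad f=\binom{\alpha-1}{1}.
\]
We take $e=(i\beta-1,1)^T$. The resolvent satisfies
\[
(\lambda I-J_0)^{-1}f=\frac1{\lambda^2+\beta^2}\binom{(\alpha-1)(\lambda+1)}{\lambda+\alpha},
\]
and its residue at $\lambda=i\beta$ shows that the component of $f$ along $e$ is $(\alpha+i\beta)/(2i\beta)$.

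We follow the projection method \cite[Section 5.4]{Kuz}. On $\zeta e+\bar\zeta\bar e$, the coefficients of $|\zeta|^2$ and $\zeta^2$ in $Y^2+2XY$ are $-2$ and $2i\beta-1$. Evaluating the resolvent at $\lambda=0$ and $\lambda=2i\beta$ gives the corresponding second-order terms,
\[
\binom{X_0}{Y_0}=\frac2{\beta^2}\binom{1-\alpha}{-\alpha},\qquad
\binom{X_2}{Y_2}=\frac1{3\beta^2}\binom{-(1-\alpha)(5-8\alpha)}{4-7\alpha+2i\beta(1-\alpha)} .
\]
The coefficient of $\zeta|\zeta|^2$ in $Y^2+2XY+XY^2$ is then
\[
2i\beta(Y_0-Y_2)+2(X_0+X_2)+i\beta-3=\frac{-3+20\alpha-8\alpha^2-i\beta(5+4\alpha)}{3\beta^2}.
\]
Multiplying by $(\alpha+i\beta)/(2i\beta)$ gives $\ell$, while $d$ follows from its definition:
\begin{equation}\label{ell}
\ell=\frac{1-\alpha}{6\beta^3}\left[3\beta(4\alpha-1)-iP\right],\qquad
d=\frac{D_v}2\left[\sigma+1+i\,\frac{\sigma-1}\beta\right].
\end{equation}
The bifurcation is subcritical for $\alpha>1/4$, that is, for $b>9/256\approx0.035$. This agrees with the threshold quoted in \cite{KBHS}.

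\begin{proof}[Proof of Theorem~\ref{T2}]
By (\ref{ell}), $\Re(\ell\bar d)$ is a negative multiple of $\Lambda$. Part (a) therefore follows from Lemma~\ref{L2}(a).

In part (b), first let $\alpha<1/4$ and $G=0$. Then $m=1$ and $\Re\ell<0$, so (\ref{signs}) holds. For $s>0$, the matrix $J-sD$ has negative trace and, by (\ref{TurH}), positive determinant. Thus Lemma~\ref{L2}(b) applies.

Now let $\alpha\ge1/4$, so that $\Lambda>0$ forces $\sigma>1$. For the gain (\ref{gain}) we have $\tr(JG)=Kb$, whence $m=1+i/4$ and $\Re(d\bar m)>0$. On $[1/4,1/2]$ the maximum of $(1-2\alpha)(4\alpha-1)^2$ is $2/27$, and $P\ge9/2$. Hence
\[
3\beta(4\alpha-1)\le\sqrt{2/3}<9/8\le P/4,
\]
which gives $\Re(\ell\bar m)<0$. This proves (\ref{signs}).

It remains to check the hypothesis on (\ref{char}). Measure $\lambda$ in units of $\omega$, and put $x=s(D_u+D_v)/\omega$. The equation becomes
\begin{equation}\label{Q}
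\lambda^2+x\lambda+g(x)-k(1-e^{-2\pi\lambda})=0,\qquad k=\frac1{4\pi},
\end{equation}
where
\[
g(x)=\frac{\delta(s)}{\omega^2}=1-\frac{\sigma-1}{(\sigma+1)\beta}\,x+\frac{\sigma}{(\sigma+1)^2}\,x^2 .
\]
By (\ref{TurH}) and $\sigma>1$, we have $g(x)>0$ and $1-x\le g(x)\le1+x^2/4$ for $x\ge0$.

Fix $x>0$, and let $k$ vary in $[0,1/(4\pi)]$. Zero is not a root. A root $\lambda=i\Omega$ with $\Omega>0$ would satisfy
\begin{equation}\label{ri}
x\Omega=k\sin2\pi\Omega,\qquad g(x)=\Omega^2+k(1-\cos2\pi\Omega).
\end{equation}
The first equation gives $x\le2\pi k\le1/2$ and $\sin2\pi\Omega>0$, so either $\Omega<1/2$ or $\Omega>1$. If $\Omega<1/2$, then
\[
\Omega^2+2k<\tfrac14+\tfrac1{2\pi}<\tfrac12\le g(x).
\]
If $\Omega>1$, then $x\le2\pi k(\Omega-1)\le(\Omega-1)/2$, and
\[
g(x)\le1+(\Omega-1)^2/16<\Omega^2 .
\]
Both cases contradict (\ref{ri}). Roots with $\Re\lambda\ge0$ are bounded uniformly in $k$, and there are none at $k=0$. So there are none at $k=1/(4\pi)$.

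At $x=0$, a root with $\Re\lambda>0$ would persist for small $x>0$, which we have just excluded. An imaginary root requires $2\Omega\in\mathbb Z$. For integer $\Omega$, (\ref{ri}) gives $\Omega=\pm1$. For half-integer $\Omega$ it gives $1-\Omega^2=1/(2\pi)$, which is impossible. Lemma~\ref{L2}(b) now applies.
\end{proof}

For the diffusion ratio $\sigma=2$ of \cite{KBHS}, we have $\Lambda=80\alpha^2-58\alpha+14>0$ for all $\alpha$, and (\ref{TurH}) reduces to $\alpha<7/16$. The unstable uniform oscillations can therefore be stabilized near the whole Hopf arc
\[
9/256<b<(63/256)^2\approx0.0606,
\]
and they cannot be stabilized beyond its upper end. The arc includes the value $b=0.053$ of \cite{KBHS}. There the control (\ref{gain}) has $K\approx-0.0029$ and $\tau\approx143$, and it acts for $a$ slightly above $a_H\approx0.0297$.

Without control these oscillations have an amplitude multiplier larger than $1$. Since $\chi(1,s,\varepsilon)>0$ by (\ref{key}), the phase multiplier also exceeds $1$ for small $s>0$, which is an instability of Benjamin-Feir type. The two instabilities together make the number of unstable real multipliers even. This explains why the obstruction found in \cite{MS} for the supercritical CGLE is absent here.

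\section{Conclusions}

Local TDFC can stabilize a uniform steady state at all wavenumbers exactly when $\det(q^2D-J)$ is positive for every $q$. One delay and a constant gain suffice for any number of species and any prescribed decay rate. In the Gray-Scott model, feedback on $u$ alone reaches the whole admissible region, which ends at the Turing boundary. Diagonal control also stabilizes $E_1$ at the chaotic parameters of \cite{KBHS}, provided the delay is suitably long.

Small uniform oscillations of the model obey one further condition, $\Lambda>0$. When both conditions hold, a single off-diagonal feedback term removes their amplitude and phase instabilities together.

These are local stability results. We have not estimated basins of attraction, and we do not claim that a developed chaotic state is always drawn to the stabilized one. The negative statements concern a continuum of wavenumbers, so a particular finite domain may escape them. Theorem~\ref{T2} applies near the Hopf curve, and it makes no assertion about the chaotic point (\ref{ref}) itself. The borderline cases of that theorem and the control of oscillations of large amplitude remain open.

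\end{document}
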